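\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}
\newtheorem{pro}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{remark}[teo]{Remark}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\H{\mathbb{H}}
\def\S{\mathbb{S}}
\def\qi{\mathbf{i}}
\def\qj{\mathbf{j}}
\def\qk{\mathbf{k}}
\def\cP{\mathcal{P}}
\def\cV{\mathcal{V}}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\Res}{Res}

\title{Flat tori in $\R^4$ with flat normal bundle:\\ classification and embedded examples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
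We describe all compact flat surfaces in $\R^4$ with flat normal bundle and regular Gauss map by means of the common spectrum of two closed spherical curves. We deduce that every flat $2$-torus has a real analytic isometric embedding of this kind, no piece of which lies in a $3$-sphere or in a product of curves. We also obtain tori whose Gauss map is not that of any spherical or product torus, and we show that no flat Klein bottle has flat normal bundle, in any codimension.
\end{abstract}

\section{Introduction}

Four is the least dimension of a Euclidean space that contains a compact flat surface, and this gives flat surfaces in $\R^4$ a special place among isometric immersions between space forms. Without further hypotheses such immersions are abundant. Flat Klein bottles occur \cite{Tom}, and the recent preprint \cite{OAI} announces a smooth isometric immersion into $\R^4$ of every closed Riemannian surface. A classification becomes a reasonable goal when the normal bundle is flat, $R^\perp\equiv0$.

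Two families of flat tori with $R^\perp\equiv 0$ are classical. The \emph{products} are formed by two closed curves in orthogonal planes. The \emph{spherical} tori are those lying in an affine $3$-sphere; they go back to Bianchi \cite{Bia} and were classified by Kitagawa \cite{Kit} and Weiner \cite{Wei1}. Their geometry is still under study, see \cite{EKU}. Borisenko \cite{Bor} conjectured that there are no other examples. G\'alvez and Mira \cite{GaMi} disproved this by perturbing finite coverings of certain Hopf tori. Their construction does not address embeddedness or the induced metric, and each of their tori has the Gauss map of a Hopf torus. As Bayard \cite{Bay} points out, it raises the problem of constructing all flat tori in $\R^4$ with flat normal bundle.

We solve this problem for tori with regular Gauss map, which is the setting of \cite{GaMi,Bay}, and we strengthen the existence theorem of \cite{GaMi} in several directions. The main existence result (Theorem \ref{main}) is the following: \emph{every flat $2$-torus admits a real analytic isometric embedding into $\R^4$ with flat normal bundle and regular Gauss map, no open piece of which is spherical or a product.} In the smooth category every flat metric is realized by an infinite-dimensional family of non-spherical, non-product embeddings. Moreover, the new tori accumulate at every flat torus of $\S^3$, without passing to a covering.

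The paper is arranged in three parts. In Section 2 we prove that a compact flat manifold with flat normal bundle in a Euclidean space is a torus (Theorem \ref{torus}). For surfaces in $\R^4$ with regular Gauss map this is due to Weiner \cite{Wei1}. We then reduce the study of flat tori to that of the doubly periodic solutions of a linear hyperbolic equation.

In Section 3 we find all these solutions. They are series of explicit terms, indexed by the common eigenvalues of two ordinary differential operators. This gives the classification (Theorem \ref{class}), in which the only remaining condition is the pointwise inequality saying that the map is an immersion.

In Section 4 we show that common eigenvalues can be created by an arbitrarily small perturbation that keeps the flat metric, and we prove Theorem \ref{main}. We end with a construction that is not a perturbation of a spherical torus. It yields families depending on two arbitrary functions, whose Gauss maps belong to no spherical torus, no product and no torus of \cite{GaMi} (Theorem \ref{large}).

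Several ingredients come from earlier work. The representation formula \eqref{rep} is that of \cite{GaMi}, written with quaternions. The ideas of rescaling the coordinate functions of a spherical torus, and of adding a small multiple of the result to a constant solution, are also from \cite{GaMi}. The splitting of the Gauss map into two curves and the resulting global coordinates appear in \cite{Wei1,GaMi,Bay}. The spectral parameter is that of the curved flats of Ferus and Pedit \cite{FePe}. Other descriptions of flat surfaces with $R^\perp\equiv0$, of local nature or for immersions of the plane, can be found in \cite{CaDa,Wei2,MoSh}.

\section{Topology and Gauss map}

Manifolds are connected and without boundary, and maps are smooth. Our first result needs no assumption on the Gauss map, the dimension or the codimension.

\begin{teo}\label{torus}
Let $f:\Sigma\to\R^n$ be an isometric immersion with flat normal bundle of a compact flat manifold. Then $\Sigma$ is a flat torus.
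\end{teo}

\begin{proof}
On $\Sigma\times\R^n=T\Sigma\oplus T^\perp\Sigma$ write $d=\nabla+S$, where $\nabla$ is the sum of the Levi-Civita and normal connections and $S$ interchanges the two summands. Both $d$ and $\nabla$ are flat, so $d^\nabla S+S\wedge S=0$. The first term interchanges the summands and the second preserves them, so both vanish. In the same way $d(df)=0$ gives $d^\nabla(df)=0$ and $S\wedge df=0$. Hence the connection
\[
\nabla^\lambda(\xi,s)=(\nabla\xi+\lambda S\xi-s\,df,\ ds)
\]
on $\Sigma\times(\R^n\oplus\R)$ is flat for all $\lambda\in\R$. Its holonomy $\Hol_\lambda:\Gamma=\pi_1(\Sigma)\to GL(n+1,\R)$ depends analytically on $\lambda$. The representation $\Hol_1$ is trivial, since the sections $(c+sf,s)$ with $c,s$ constant are parallel. The representation $\Hol_0$ is faithful, since on $T\Sigma\oplus\R$ it is the affine action of $\Gamma$ on the universal cover of $\Sigma$.

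By Bieberbach's theorem the translations form a lattice $\Gamma_0$ of finite index in $\Gamma$. Fix $g\in\Gamma$, and let $h(t)=gtg^{-1}$, an automorphism of $\Gamma_0$ of finite order $N$. For $\lambda$ near $1$ the images of a basis of $\Gamma_0$ are commuting matrices near the identity. Their logarithms define an additive map $Y_\lambda$ on $\Gamma_0$ with $\Hol_\lambda=\exp Y_\lambda$, and $Y_\lambda(t)\to0$ as $\lambda\to1$ for each $t$. The local injectivity of $\exp$, applied to the basis, gives
\[
\Ad(\Hol_\lambda g)\circ Y_\lambda=Y_\lambda\circ h
\]
for $\lambda$ near $1$. Thus the restriction of $\Ad(\Hol_\lambda g)$ to the span of $Y_\lambda(\Gamma_0)$ has order dividing $N$. It is also close to the identity, so it is the identity. Therefore $\Hol_\lambda(h(t))=\Hol_\lambda(t)$ for $\lambda$ near $1$, and then for all $\lambda$ by analyticity. Taking $\lambda=0$ we get $h(t)=t$ for all $t\in\Gamma_0$. So $g$ is a translation.
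\end{proof}

From now on we identify $\R^4$ with the quaternions $\H$. Put $E={\rm span}\{1,\qi\}$, and write $Q=Q^++Q^-$ according to $\H=E\oplus E\qj$. Note that $\qj Z=\bar Z\qj$ for $Z\in E$. Given real functions $\omega_1(u)$, $\omega_2(v)$ on $\R$, set
\[
\omega=\omega_1+\omega_2,\qquad p(u)=e^{\qi\omega_1}\qj,\qquad q(v)=e^{-\qi\omega_2}\qj,
\]
so that $p^2=q^2=-1$. For $z\in\R$ define curves $A_z(u)$, $B_z(v)$ in $\S^3$ by
\begin{equation}\label{AB}
A_z'=zA_zp,\qquad B_z'=zqB_z,\qquad A_z(0)=B_z(0)=1,
\end{equation}
and write $a_1=A_1$, $a_2=B_1$. The vectors $\gamma=A_z\qi\bar A_z$, $\mathbf t=A_zp\qi\bar A_z$, $\mathbf n=A_zp\bar A_z$ form an orthonormal frame of $\im\H$ that satisfies
\begin{equation}\label{frenet}
\gamma'=2z\,\mathbf t,\qquad \mathbf t'=-2z\,\gamma+\omega_1'\,\mathbf n,\qquad \mathbf n'=-\omega_1'\,\mathbf t .
\end{equation}
Hence $\gamma_1=a_1\qi\bar a_1$ is a curve in $\S^2$ of speed $2$ and geodesic curvature $\pm\omega_1'/2$. The same holds for $\gamma_2=\bar a_2\qi a_2$ and $\omega_2$. Under the usual identification of the Grassmannian of oriented planes with $\S^2\times\S^2$, the plane $a_1E\qj a_2$ is the point $(\gamma_1,\gamma_2)$.

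\begin{defi}
Let $\Lambda$ be a lattice of the $u,v$-plane. The triple $(\omega_1,\omega_2,\Lambda)$ is a \emph{Gauss datum} if, for all $\tau=(\tau_1,\tau_2)\in\Lambda$, the function $\omega_i$ is $\tau_i$-periodic for $i=1,2$, and $a_1(\tau_1)=a_2(\tau_2)=\pm1$.
\end{defi}

In this case $\gamma_1,\gamma_2$ are closed and have zero total geodesic curvature. Since $a_i(t)\ne\pm1$ for small $t\neq0$, the projections of $\Lambda$ to the axes are of the form $\ell_1\Z$ and $\ell_2\Z$ with $\ell_i>0$. So $\Lambda$ has finite index in $\ell_1\Z\times\ell_2\Z$.

On $\H$-valued functions of $(u,v)$ consider the operators
\[
D_1Q=p\,Q_u,\qquad D_2Q=Q_v\,q,\qquad L=D_1^2=-\partial_u^2+\qi\omega_1'\partial_u .
\]
The operators $D_1,D_2$ commute, and each of them interchanges $E$-valued and $E\qj$-valued functions. By a \emph{solution} we mean a solution of
\begin{equation}\label{eq}
D_1Q=D_2Q .
\end{equation}
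For an $E$-valued function $Z$ this reads $Z_v=e^{\qi\omega}\bar Z_u$, which is the system of \cite{GaMi}. To an $E$-valued solution $Z$ we attach the solution $R$ and the real functions $V_1,V_2$ given by
\[
R=Z-LZ=e^{\qi\omega/2}(V_1+\qi V_2).
\]

\begin{pro}\label{repre}
Let $(\omega_1,\omega_2,\Lambda)$ be a Gauss datum and let $Z:\R^2/\Lambda\to E$ be a solution such that $V_1V_2$ never vanishes. Then
\begin{equation}\label{rep}
f=a_1\,(Z+D_1Z)\,a_2:\R^2/\Lambda\to\R^4
\end{equation}
is a flat immersion with $R^\perp\equiv0$ and regular Gauss map $(\gamma_1,\gamma_2)$. Up to rigid motions and reparametrizations, every compact flat surface in $\R^4$ with $R^\perp\equiv0$ and regular Gauss map is of this form.

A connected open piece of $f$ is spherical if and only if $R$ is constant on it. If it lies in a product, then $\omega_1'=\omega_2'=0$ on it.
\end{pro}

\begin{proof}
Since $Q_u=-pD_1Q$ and $Q_v=-(D_2Q)q$, differentiation of \eqref{rep} gives
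\begin{equation}\label{df}
df=a_1(pR\,du+Rq\,dv)\,a_2 .
\end{equation}
Equation \eqref{eq} for $R$ is equivalent to $pR_v=R_uq$. So there is a map $X:\R^2\to E$ with
\begin{equation}\label{X}
dX\,\qj=pR\,du+Rq\,dv ,
\end{equation}
and $|df|^2=|dX|^2$. Moreover,
\begin{equation}\label{Xxy}
X_u+X_v=2V_1\,e^{\qi(\omega_1-\omega_2)/2},\qquad X_u-X_v=-2\qi V_2\,e^{\qi(\omega_1-\omega_2)/2}.
\end{equation}
Hence $f$ is an immersion exactly where $V_1V_2\ne0$. It is flat, with developing map $X$ and tangent plane $a_1E\qj a_2$. The normal fields $a_1a_2$ and $a_1\qi a_2$ have tangent derivatives, so $R^\perp\equiv0$.

Conversely, let $f:\Sigma\to\R^4$ be as in the statement. By Theorem \ref{torus}, $\Sigma$ is a torus. On its universal cover choose parallel orthonormal frames of the normal and tangent bundles, and write them as $(a_1a_2,\,a_1\qi a_2)$ and $(a_1\qj a_2,\,a_1\qk a_2)$ with $a_1,a_2$ maps into $\S^3$. Parallelism means that $\eta=\bar a_1da_1$ and $\vartheta=(da_2)\bar a_2$ take values in $E\qj$. In the identity $d\eta=-\eta\wedge\eta$ the left side lies in $E\qj$ and the right side in $\R\qi$. So $\eta$ is closed and has rank at most one, and the same is true of $\vartheta$.

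The Gauss map induces the metric $4(|\eta|^2+|\vartheta|^2)$, so both ranks equal one. Write $\eta=p\mu$, with $|p|=1$ and $\mu$ a real form. As $dp\perp p$, the equation $d\eta=0$ gives $d\mu=0$ and $dp\wedge\mu=0$. Thus $\eta=p\,du$ with $dp\wedge du=0$, and likewise $\vartheta=q\,dv$ with $dq\wedge dv=0$. The metric $du^2+dv^2$ descends to $\Sigma$, so it is complete, and $(u,v)$ is a diffeomorphism onto $\R^2$. After a rotation of $\R^4$, the maps $a_1(u),a_2(v)$ are given by \eqref{AB} for some $\omega_1,\omega_2$. Write $f=a_1Qa_2$ and $Z=Q^+$. The tangency of $f_u$ and $f_v$ says that $Q^-=D_1Z=D_2Z$. So \eqref{rep}--\eqref{Xxy} hold.

It remains to check the periodicity conditions. The deck transformations are orientation preserving isometries of $du^2+dv^2$ without fixed points, so they form a lattice $\Lambda$ of translations. Each $\tau\in\Lambda$ preserves the parallel tangent frame and rotates the normal one by a constant angle. Therefore
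\[
a_1(u+\tau_1)=a_1(u)e^{\qi s},\qquad a_2(v+\tau_2)=e^{\qi s}a_2(v)
\]
for some $s\in\R$. It follows that $\omega_i(\cdot+\tau_i)-\omega_i$ is a constant $m_i\equiv-2s$ modulo $2\pi$. Clearly $m_i=c_i\tau_i$, where $c_i=\lim_{t\to\infty}\omega_i(t)/t$.

The developing map $X$ is a diffeomorphism, and $X(\cdot+\tau)-X$ is constant. Along a segment from a point to its translate by $\tau\neq 0$, the loop $X_u+X_v$ is homotopic in $E\setminus\{0\}$ to the loop $dX(\tau)$. The latter is homotopic to a constant through the loops $(X(\cdot+h\tau)-X)/h$, $0<h\le1$. By \eqref{Xxy} we get $m_1=m_2$. So $c_1\tau_1=c_2\tau_2$ on all of $\Lambda$, which forces $c_1=c_2=0$. Then $m_1=m_2=0$ and $e^{\qi s}=\pm1$. Hence $(\omega_1,\omega_2,\Lambda)$ is a Gauss datum, and $Z$ is $\Lambda$-periodic.

If $R$ is constant, \eqref{df} shows that $f-a_1Ra_2$ is constant, so $f$ is spherical. If $f$ lies in a sphere of centre $c$, then $f-c$ is a parallel normal field. So $f-c=a_1R_0a_2$ with $R_0\in E$ constant, and $R=R_0$ by \eqref{df}. Finally, the tangent bivector of a product is orthogonal to the bivectors of the two planes. Then $\gamma_1,\gamma_2$ stay in great circles, and $\omega_1'=\omega_2'=0$.
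\end{proof}

\begin{remark}\label{sph}
A flat torus in a sphere of radius $\rho$ centred at the origin has $R^\perp\equiv0$ and regular Gauss map, because the position vector is a parallel normal field with injective differential. If we take $f/\rho$ as first normal vector, then $Z=R=\rho$ and $f=\rho\,a_1a_2$. The immersion condition becomes $\sin\omega\ne0$. For $\rho=1$ the fundamental forms in $\S^3$ are $du^2+2\cos\omega\,du\,dv+dv^2$ and $-2\sin\omega\,du\,dv$. So the coordinate curves are the asymptotic curves, and the mean curvature is $\cot\omega$.
\end{remark}

\section{Construction of all flat tori}

Fix a Gauss datum. The operator $L$ is not self-adjoint, so we must allow complex eigenvalues and Jordan blocks. Let $\H_\C=\H\otimes_\R\C$, which is the algebra of complex $2\times2$ matrices. The unit $\sqrt{-1}\in\C$ commutes with $\H$, and $\re:\H_\C\to\H$ denotes the real part with respect to $\C$. Equations \eqref{AB} define $A_z,B_z\in SL(2,\C)$ as entire functions of $z\in\C$.

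\begin{defi}
For $\lambda\in\C$, let $\cP_\lambda$ be the space of all finite sums
\[
c(z)=\sum_{s\ge0}c_s(z-\lambda)^{-s-1},\qquad c_s\in\H_\C,
\]
such that $A_z(\tau_1)\,c(z)\,B_z(\tau_2)-c(z)$ is holomorphic at $\lambda$ for every $\tau\in\Lambda$. The \emph{spectrum} of the datum is the set of those $\lambda$ with $\cP_\lambda\neq0$. For $c\in\cP_\lambda$ we put
\[
Q_c(u,v)=\Res_{z=\lambda}\ A_z(u)^{-1}\,c(z)\,B_z(v)^{-1}.
\]
\end{defi}

It suffices to impose the condition for two generators of $\Lambda$. So $\cP_\lambda$ is found by linear algebra from the monodromies $A_z(\ell_1)$ and $B_z(\ell_2)$.

\begin{lem}\label{root}
The map $c\mapsto Q_c$ is an isomorphism from $\cP_\lambda$ onto the space of $\Lambda$-periodic $\H_\C$-valued solutions that are annihilated by a power of $D_1-\lambda$. A number $\lambda$ is in the spectrum if and only if there are eigenvalues $\sigma_1$ of $A_\lambda(\ell_1)$ and $\sigma_2$ of $B_\lambda(\ell_2)$ such that $\sigma_1^m\sigma_2^n=1$ whenever $(m\ell_1,n\ell_2)\in\Lambda$.
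\end{lem}

\begin{proof}
Define $Q_c$ by the same formula for an arbitrary principal part $c$ at $\lambda$. By \eqref{AB}, both $D_1$ and $D_2$ act on $A_z^{-1}cB_z^{-1}$ as multiplication by $z$. So $Q_c$ is a solution, it is annihilated by a power of $D_1-\lambda$, and $(D_1-\lambda)^sQ_c(0,0)=c_s$.

If $Q$ is any solution annihilated by a power of $D_1-\lambda$, the finitely many nonzero functions $Q_s=(D_1-\lambda)^sQ$ satisfy
\[
(Q_s)_u=-p(\lambda Q_s+Q_{s+1}),\qquad (Q_s)_v=-(\lambda Q_s+Q_{s+1})q .
\]
They are therefore determined by their values at the origin, and $Q=Q_c$ for a unique $c$.

For $\tau\in\Lambda$ we have $A_z(u+\tau_1)=A_z(\tau_1)A_z(u)$ and $B_z(v+\tau_2)=B_z(v)B_z(\tau_2)$. Thus $Q_c(\cdot+\tau)$ corresponds to the principal part of $A_z(\tau_1)^{-1}c(z)B_z(\tau_2)^{-1}$. So $Q_c$ is $\Lambda$-periodic exactly when $c\in\cP_\lambda$.

Looking at leading coefficients, we see that $\cP_\lambda\ne0$ if and only if some nonzero $b\in\H_\C$ satisfies $A_\lambda(\tau_1)bB_\lambda(\tau_2)=b$ for all $\tau\in\Lambda$. The space of these $b$ is invariant under the commuting maps $b\mapsto A_\lambda(\ell_1)b$ and $b\mapsto bB_\lambda(\ell_2)$. If it is nonzero it contains a joint eigenvector, which provides $\sigma_1,\sigma_2$. Conversely, given $\sigma_1,\sigma_2$, take for $b$ the product of a column eigenvector of $A_\lambda(\ell_1)$ and a row eigenvector of $B_\lambda(\ell_2)$.
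\end{proof}

Choose $T>0$ with $(T,0)\in\Lambda$, put $r_n=(2n+1)\pi/T$, and fix a large integer $n_0$. For $n>n_0$, let $\cV_n$ be the real vector space spanned by the functions $\re Q_c^+$ with $c\in\cP_\lambda$ and $r_{n-1}<|\lambda|<r_n$. Define $\cV_{n_0}$ in the same way, with $|\lambda|<r_{n_0}$.

\begin{teo}\label{class}
The spectrum of a Gauss datum is discrete, and the spaces $\cP_\lambda$ and $\cV_n$ are finite-dimensional. If $n_0$ is large enough, the smooth solutions $Z:\R^2/\Lambda\to E$ are exactly the series
\begin{equation}\label{series}
Z=\sum_{n\ge n_0}Z_n,\qquad Z_n\in\cV_n,\qquad \|Z_n\|_{L^2}=O(n^{-k})\ \text{ for all }k.
\end{equation}
The series converges in $C^\infty$, and $Z$ determines its terms.

Consequently, up to rigid motions and reparametrizations, the compact flat surfaces in $\R^4$ with flat normal bundle and regular Gauss map are exactly the maps \eqref{rep} given by a Gauss datum and a series \eqref{series} for which $V_1V_2$ never vanishes.
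\end{teo}

\begin{proof}
We use the classical contour integral method; see \cite{Kat} for the basic properties of Riesz projections. Let $L$ act on $L^2(\R/T\Z,\H_\C)$ in the variable $u$. Left multiplication by $e^{\qi\omega_1/2}$ is unitary, and
\[
e^{-\qi\omega_1/2}\,L\,e^{\qi\omega_1/2}=-\partial_u^2-\tfrac14(\omega_1')^2-\tfrac{\qi}{2}\,\omega_1'' .
\]
This is a bounded perturbation of the self-adjoint operator $-\partial_u^2$, whose eigenvalues $(2\pi m/T)^2$ lie at distance at least $(4n+1)\pi^2/T^2$ from the circle $|\mu|=r_n^2$. By the Neumann series, $L$ has compact resolvent and
\[
\|(\mu-L)^{-1}\|\le1\qquad\text{for }|\mu|=r_n^2,\ n\ge n_0,
\]
if $n_0$ is large. Let
\[
\Pi_n=\frac1{2\pi\sqrt{-1}}\oint_{|\mu|=r_n^2}(\mu-L)^{-1}d\mu .
\]
This is the finite rank projection onto the generalized eigenspaces of $L$ with $|\mu|<r_n^2$. It is a real operator, and $\|L^m\Pi_n\|\le r_n^{2m+2}$. For smooth $Y$ and $m\geq1$, integration of the identity
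\[
(\mu-L)^{-1}Y=\sum_{s=0}^{m-1}\mu^{-s-1}L^sY+\mu^{-m}(\mu-L)^{-1}L^mY
\]
gives
\begin{equation}\label{tail}
\|\Pi_nY-Y\|\le r_n^{2-2m}\|L^mY\| .
\end{equation}

If $c\in\cP_\lambda$, then $Q_c(\cdot,v)$ lies in the generalized eigenspace of $L$ for $\lambda^2$, and $Q_c(\cdot,0)$ determines $c$. This proves the first assertion, and shows that the spectrum avoids the circles $|\lambda|=r_n$.

Now let the resolvent act on smooth functions of $(u,v)$, with $v$ as a parameter. It commutes with $D_1$, with $D_2$, with $Q\mapsto Q^+$ and with the translations of $\Lambda$, because $L$ does. Put $\Pi_{n_0-1}=0$. The operator $\Pi_n-\Pi_{n-1}$ is the identity on $\cV_n$ and vanishes on $\cV_m$ for $m\ne n$. This gives the uniqueness of the terms.

Let $Z:\R^2/\Lambda\to E$ be a solution. Then so is $Z_n=(\Pi_n-\Pi_{n-1})Z$. On functions of $u$, the range of $\Pi_n-\Pi_{n-1}$ is finite-dimensional and $D_1$-invariant. Hence $Z_n$ is annihilated by a polynomial in $D_1$ whose roots lie in the region used to define $\cV_n$. Its primary components are polynomials in $D_1$ applied to $Z_n$, so they are periodic solutions. By Lemma \ref{root} they are of the form $Q_c$. As $Z_n=\re Z_n^+$, we get $Z_n\in\cV_n$. By \eqref{tail}, the norms $\|Z_n\|_{L^2}$ decay faster than any power of $n$, and $Z=\sum Z_n$ in $L^2$.

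Finally, consider any series as in \eqref{series}. A solution $Q$ satisfies $Q_u=-pD_1Q$ and $Q_v=-(D_1Q)q$. So its Sobolev norm $\|Q\|_{H^k}$ is at most $C_k\sum_{s\le k}\|D_1^sQ\|_{L^2}$. We also have $\|D_1Q\|\le C(\|LQ\|+\|Q\|)$, by interpolation. The bound on $L^m\Pi_n$ then yields $\|Z_n\|_{H^k}\le C_k'n^{k+3}\|Z_n\|_{L^2}$. Hence the series converges in $C^\infty$, and its sum is a solution. The last assertion follows from Proposition \ref{repre}.
\end{proof}

The spectrum always contains $0$ and $\pm1$. Simple poles at $0$ give the constant solutions, and simple poles at $\pm1$ give solutions with $R=0$, which translate $f$. Any other point of the spectrum bends a spherical torus out of its sphere.

\begin{cor}\label{bend}
Let $f_0=\rho\,a_1a_2$ be a spherical flat torus. Let $Z_1\ne0$ be a finite sum of functions $\re Q_c^+$ with $c\in\cP_\lambda$, $\lambda\notin\{0,1,-1\}$. If $Z_1$ is small enough in $C^2$, then $Z=\rho+Z_1$ defines a non-spherical flat torus $f$, which has the same Gauss map as $f_0$ and is isometric to $f_0$. If $f_0$ is embedded, so is $f$.
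\end{cor}

\begin{proof}
The map $f$ is $C^1$-close to $f_0$, so it is an immersion, and an embedding if $f_0$ is. The function $Z_1$ is annihilated by a real polynomial in $L$ that does not vanish at $0$ or $1$. It follows that $(1-L)Z_1$ is not constant, and that it equals $LY$ for a periodic solution $Y$. So $R=\rho+LY$ is not constant, and $f$ is not spherical. By \eqref{X}, the developing maps of $f$ and $f_0$ satisfy
\[
(dX-dX_0)\,\qj=p\,(LY)\,du+(LY)\,q\,dv=-d(D_1Y).
\]
Thus they have the same periods, and the two flat metrics are isometric.
\end{proof}

\begin{remark}
Suppose that $\omega_2$ is constant, as for a Hopf torus, and take $(0,T')\in\Lambda$ with $T'>0$. Then $T'\in\pi\Z$ and $B_z(T')=e^{zT'q}$. So the spectrum consists of rational numbers and all poles are simple. The solutions used in \cite{GaMi} are rescaled coordinate functions of a second Hopf torus; in the present terms they are single terms $\re Q_c^+$. Theorem \ref{class} shows that superpositions of such terms give all flat tori with these Gauss maps.
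\end{remark}

\section{New families of flat tori}

We now come to the main existence result.

\begin{teo}\label{main}
Let $\Sigma$ be any flat $2$-torus.
\begin{enumerate}
\item[\rm(a)] There is a real analytic isometric embedding of $\Sigma$ into $\R^4$ with flat normal bundle and regular Gauss map, no open piece of which lies in an affine $3$-sphere or in a product of curves.
\item[\rm(b)] There are a smooth isometric embedding $f_0:\Sigma\to\R^4$ with regular Gauss map and an infinite-dimensional vector space $\mathcal Z$ of smooth maps $\Sigma\to\R^4$ with the following property. For all nonzero $h\in\mathcal Z$ in a $C^\infty$-neighbourhood of $0$, the map $f_0+h$ is an embedding with flat normal bundle and the same Gauss map as $f_0$, it is neither spherical nor a product, and its induced metric is isometric to that of $\Sigma$.
\item[\rm(c)] Every flat immersion of a torus into $\S^3$ is a $C^\infty$ limit of flat immersions into $\R^4$ that are real analytic up to reparametrization, have flat normal bundle and regular Gauss map, and have no open piece that is spherical or a product.
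\end{enumerate}
\end{teo}

In view of Corollary \ref{bend}, we have to create a point of the spectrum without changing the metric. For $\psi:\R/\Z\to\R$ and $z\in\R$, let $M(\psi,z)\in\S^3$ be the value at $t=1$ of the solution of
\[
A'=zAe^{\qi\psi(t)}\qj,\qquad A(0)=1 .
\]
Given a Gauss datum, put $\psi_1(t)=\omega_1(\ell_1t)$ and $\psi_2(t)=-\omega_2(\ell_2t)$. For real $\lambda$ we have
\begin{equation}\label{mono}
A_\lambda(\ell_1)=M(\psi_1,\lambda\ell_1),\qquad B_\lambda(\ell_2)=\qi\,M(\psi_2,\lambda\ell_2)^{-1}\,\qi^{-1}.
\end{equation}
By \eqref{X}, the period lattice of the metric of $\rho\,a_1a_2$ is
\begin{equation}\label{periods}
\{\rho\,(mP_1+nP_2):(m\ell_1,n\ell_2)\in\Lambda\},\qquad P_i=\ell_i\int_0^1e^{\qi\psi_i}dt .
\end{equation}
The following perturbation theorem is the heart of the proof.

\begin{teo}\label{close}
Let $\psi_0\in C^\infty(\R/\Z)$ be a function that is not real analytic. Let $\ell_0>0$ and $0<\lambda_1<\dots<\lambda_k$ satisfy $M(\psi_0,\lambda_r\ell_0)=\pm1$ for all $r$. Let $\mathcal U$ be a neighbourhood of $(\psi_0,\ell_0)$ in $C^\infty(\R/\Z)\times\R$. Then for every sufficiently large $\lambda$ there is $(\psi,\ell)\in\mathcal U$ such that
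\[
\ell\int_0^1e^{\qi\psi}dt=\ell_0\int_0^1e^{\qi\psi_0}dt,\qquad
M(\psi,\lambda_r\ell)=M(\psi_0,\lambda_r\ell_0)\ \ (1\le r\le k),
\]
and $M(\psi,\lambda\ell)=1$. We may require either that $\psi$ or that $\psi-\psi_0$ be a trigonometric polynomial.
\end{teo}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that, in the datum of a spherical torus, we replace $(\psi_i,\ell_i)$ by nearby pairs with the same values $M(\psi_i,\ell_i)$, and transform $\Lambda$ by the corresponding diagonal linear map. We obtain a Gauss datum, and a spherical torus that is $C^\infty$-close to the first one after that linear change of parameters. Call a spherical torus \emph{good} if each $\psi_i$ is either constant or not real analytic, and they are not both constant.

\emph{Step 1: perturbation of a good torus.} Apply Theorem \ref{close} to each nonconstant $\psi_i$, with $k=1$, $\lambda_1=1$ and a common large even integer $\lambda$, so as to obtain a nonconstant trigonometric polynomial. If $\psi_i$ is constant, then $\ell_i\in\pi\Z$ and $M(\psi_i,\lambda\ell_i)=1$ holds already. The new spherical torus is real analytic, and by \eqref{periods} it is isometric to the old one. By \eqref{mono} it has $A_\lambda(\ell_1)=B_\lambda(\ell_2)=1$.

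Hence $b/(z-\lambda)\in\cP_\lambda$ for all $b\in\H$. The corresponding solution is $Q=\bar A_\lambda b\bar B_\lambda$, and $Q^+\ne0$ for $b\ne0$, because $D_1Q^+=\lambda Q^-$. For small $b\ne0$, Corollary \ref{bend} shows that
\begin{equation}\label{explicit}
f=a_1\,(\rho+Q^++\lambda Q^-)\,a_2
\end{equation}
is a non-spherical flat torus isometric to the original one. It is real analytic, and so is its developing map. Since $R$ and one of the $\omega_i$ are analytic and nonconstant, no open piece of $f$ is spherical or a product, by Proposition \ref{repre}. The torus $f$ is as close as we like to the original one, so it is embedded if that one is.

We can instead apply Theorem \ref{close} infinitely many times, adding trigonometric polynomials so that the nonconstant $\psi_i$ remain non-analytic. At the $k$-th stage we keep the closing conditions at $1=\lambda_1<\dots<\lambda_k$, add one at a larger even integer $\lambda_{k+1}$, and move $(\psi_i,\ell_i)$ by less than $\varepsilon2^{-k}$ in $C^k\times\R$. For small $\varepsilon$ the limit is a smooth spherical torus $f_0$, close and isometric to the original one, and some $\omega_i$ is nonconstant. It has $A_{\lambda_k}(\ell_1)=B_{\lambda_k}(\ell_2)=1$ for all $k\ge2$. The corresponding functions $Q^+$ are eigenfunctions of $L$ with eigenvalues $\lambda_k^2$, so they span an infinite-dimensional space. Let $\mathcal Z$ be its image under the injective linear map \eqref{rep}. Corollary \ref{bend} applies to its small elements.

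Thus (a) and (b) will follow if every flat metric is realized by an embedded good torus, and (c) will follow if good tori are dense among spherical ones.

\emph{Step 2: good tori are dense.} Let $\psi$ be analytic and nonconstant, with $M(\psi,\ell)=\pm1$. The differential of $M(\cdot,\ell)$ at $\psi$ is onto, as noted in the first step of the proof of Theorem \ref{close} below. So we can add to $\psi$ a small non-analytic function, and then restore the value of $M$ by adding a small trigonometric polynomial.

Let now $\psi$ be constant, so that $\ell=m\pi$ and the associated spherical curve is a great circle traced $m$ times. Deform the circle slightly into a different curve which is still symmetric under the antipodal map and still contains an arc of the circle. By symmetry, its total geodesic curvature is zero. Through \eqref{frenet}, the new curve traced $m$ times defines a pair $(\tilde\psi,\tilde\ell)$ near $(\psi,\ell)$, with $\tilde\psi$ periodic and not analytic. Its frame closes up, so $M(\tilde\psi,\tilde\ell)=\pm1$, and the sign is $(-1)^m$ by continuity. This proves the density.

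\emph{Step 3: embedded good tori with prescribed metric.} Since $\rho$ is free, we need the metric only up to scale. So let $\Sigma=\C/(\Z+\zeta\Z)$, with $0\le\re\zeta\le1/2$, $\im\zeta>0$ and $|\zeta|\ge1$.

Assume first that $\re\zeta>0$. We use the following result of Pinkall \cite{Pin}. The Hopf torus over a simple closed curve in $\S^2$ of length $\mathsf L$ enclosing area $\mathsf A$ is an embedded flat torus in $\S^3$ with period lattice generated by $(2\pi,0)$ and $(\mathsf A/2,\mathsf L/2)$, and its mean curvature is, up to sign, the geodesic curvature of the curve. Put $\mathsf A=4\pi\re\zeta\in(0,2\pi]$ and $\mathsf L=4\pi\im\zeta>2\pi$. A circle enclosing area $\mathsf A$ has length at most $2\pi$. Area preserving isotopies that fix an arc of it can make it arbitrarily long, so one of them gives it length $\mathsf L$. The Hopf torus over the resulting curve is homothetic to $\Sigma$. Its fibres are great circles, hence asymptotic curves, so by Remark \ref{sph} one of the $\psi_i$ is constant. Since the mean curvature is $\cot\omega$, the other one is constant on an interval but not everywhere. So this torus is good.

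Assume next that $\re\zeta=0$, and choose $\omega_0\in(0,\pi)$ with $\tan(\omega_0/2)=\im\zeta$. By Step 2 there is a pair $(\psi,\ell)$ near $(0,\pi)$, with $\psi$ not analytic and $M(\psi,\ell)=-1$. Adding a constant to $\psi$ only conjugates $M$. So
\[
\psi_1=\psi+\omega_0/2,\qquad \psi_2=\psi-\omega_0/2,\qquad \ell_1=\ell_2=\ell,\qquad \Lambda=\Z(\ell,\ell)+\Z(\ell,-\ell)
\]
is a Gauss datum. For $(\psi,\ell)=(0,\pi)$ the map $a_1a_2=e^{up}e^{vq}$ is the standard embedding of $\S^1(\cos\frac{\omega_0}2)\times\S^1(\sin\frac{\omega_0}2)$. Hence our torus is embedded, and it is good. By \eqref{periods} its period lattice is generated by $P(e^{\qi\omega_0/2}\pm e^{-\qi\omega_0/2})$, where $P=\ell\int_0^1e^{\qi\psi}dt$. This is a rectangular lattice with ratio $\tan(\omega_0/2)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{close}]
\emph{Step 1: the constraints are independent.} Consider the smooth map
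\[
F(\psi,\ell)=\Big(\ell\int_0^1e^{\qi\psi}\qj\,dt,\ M(\psi,\lambda_1\ell),\dots,M(\psi,\lambda_k\ell)\Big)\in E\qj\times(\S^3)^k
\]
on $C^0(\R/\Z)\times(0,\infty)$. We claim that $\partial_\psi F$ is onto at $(\psi_0,\ell_0)$.

Put $z_0=0$ and $z_r=\lambda_r\ell_0$. Let $(\gamma^r,\mathbf t^r,\mathbf n^r)$ be the frame \eqref{frenet} for the angle $\psi_0$ and $z=z_r$. It is $1$-periodic, by hypothesis. Under a variation $\dot\psi$, the first component of $F$ varies by $-\ell_0\int_0^1\dot\psi\,\mathbf t^0dt$, and the others satisfy $\dot MM^{-1}=-z_r\int_0^1\dot\psi\,\mathbf t^rdt$. If the claim fails, there are $c_0\in E\qj$ and $c_1,\dots,c_k\in\im\H$, not all zero, with $\sum_{r=0}^k\langle c_r,\mathbf t^r\rangle\equiv0$. Let $x_r,y_r,w_r$ be the components of $c_r$ in the $r$-th frame. Then $\sum y_r\equiv0$ and
\begin{equation}\label{xyw}
x_r'=2z_ry_r,\qquad y_r'=-2z_rx_r+\psi_0'w_r,\qquad w_r'=-\psi_0'y_r .
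\end{equation}
Suppose that $\sum z_r^{2m}y_r\equiv0$ for some $m\ge0$, where $0^0=1$. Then $C=\sum z_r^{2m}w_r$ is constant, and
\[
C\psi_0'=2\sum z_r^{2m+1}x_r .
\]
If $C\ne0$, this turns \eqref{xyw} into an autonomous polynomial system, and $\psi_0$ is real analytic, contrary to our assumption. So $C=0$, and one more differentiation gives $\sum z_r^{2m+2}y_r\equiv0$. By induction this holds for all $m$. The numbers $z_r^2$ are distinct, so $y_r\equiv0$ for every $r$.

Now $x_r,w_r$ are constant and $2z_rx_r=\psi_0'w_r$. As $\psi_0'$ is not constant, $w_r=0$ for all $r$, and $x_r=0$ for $r\ge1$. Also $x_0=\langle c_0,\qi\rangle=0$. So all $c_r$ vanish, and this contradiction proves the claim. Note that the argument of this last paragraph shows by itself that the differential of a single map $M(\cdot,z)$, $z>0$, is onto at every nonconstant smooth $\psi$.

Trigonometric polynomials are dense in $C^0$, so $\partial_\psi F$ is an isomorphism on some finite-dimensional space $\mathcal W$ of them. By the implicit function theorem there is a continuous map $W(\chi,\ell)\in\mathcal W$, defined near $(0,\ell_0)$ in $C^0\times\R$, with $W(0,\ell_0)=0$ and
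\begin{equation}\label{ift}
F\big(\psi_0+\chi+W(\chi,\ell),\ell\big)=F(\psi_0,\ell_0).
\end{equation}

\emph{Step 2: a three-parameter family.} We may assume that $\mathcal U$ is a ball of $C^m\times\R$, with $m\geq1$. Put $N=m+3$. According to the alternative that we want, let $\chi_0$ be either $0$ or the difference between a long partial Fourier sum of $\psi_0$ and $\psi_0$. We take it so small that $W(\chi_0,\ell_0)$ is defined and $(\psi_0+\chi_0+W(\chi_0,\ell_0),\ell_0)\in\mathcal U$.

For large $\lambda$, put $n=\lfloor\lambda\ell_0/2\pi\rfloor$ and $\delta=n^{1-N}$, and consider the box
\begin{equation}\label{box}
|\sigma|\le n^{-1/2},\qquad|\xi_1|\le\delta,\qquad|\xi_2|\le\delta .
\end{equation}
Let $\chi_\xi$ be the function of mean zero with $\chi_\xi'/2=\xi_1\cos4\pi nt+\xi_2\sin4\pi nt$. Define
\[
z=2\pi n+\sigma,\qquad\ell=z/\lambda,\qquad \psi_*=\psi_0+\chi_0+W(\chi_0+\chi_\xi,\ell),\qquad\psi=\psi_*+\chi_\xi .
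\]
As $\lambda\to\infty$, we have $\ell\to\ell_0$ and $\chi_\xi\to0$ in $C^m$, uniformly on the box. So $(\psi,\ell)\in\mathcal U$ for large $\lambda$, and $\psi_*$ stays in a bounded subset of $C^\infty$. By \eqref{ift}, it only remains to find a point of the box where $M(\psi,z)=1$.

\emph{Step 3: asymptotic diagonalization.} We use a standard WKB reduction. We claim that there are $1$-periodic functions $G=1+O(z^{-1})$ with values in $\S^3$ and $b=z+O(z^{-1})$ with values in $\R$, depending continuously on $(\psi_*,z)$, such that
\begin{equation}\label{wkb}
G^{-1}\big(z\qj+\tfrac12\psi_*'\,\qi\big)G+G^{-1}G'=b\,\qj+O(z^{-N}).
\end{equation}
In this step all estimates hold with all $t$-derivatives, uniformly for $\psi_*$ in our bounded set. Suppose that the left side has been brought to the form $b\qj+r$, with $b=z+O(z^{-1})$ and $r=O(z^{-\nu})$ taking values in ${\rm span}\{\qi,\qk\}$. For $G=1$ this holds with $\nu=0$. Put $s=\qj r/(2z)$, so that $[z\qj,s]=-r$. Replacing $G$ by $Ge^s$ turns $b\qj+r$ into
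\[
e^{-s}(b\qj+r)e^s+e^{-s}(e^s)'=b\qj+r+[b\qj,s]+O(z^{-\nu-1})=b\qj+O(z^{-\nu-1}).
\]
We absorb the $\qj$-component of the error into $b$. After $N$ repetitions we reach \eqref{wkb}.

\emph{Step 4: closing up.} Let $A$ be the curve that defines $M(\psi,z)$, and put $\Xi=Ae^{\qi\psi/2}G$. Since $e^{\qi\psi}\qj=e^{\qi\psi/2}\qj e^{-\qi\psi/2}$, equation \eqref{wkb} gives
\[
\Xi^{-1}\Xi'=b\qj+\tfrac12\chi_\xi'\,G^{-1}\qi G+O(n^{-N}).
\]
Let $\beta(t)=\int_0^tb$, so that $\beta(t)=2\pi nt+\sigma t+O(n^{-1})$ on $[0,1]$. Let $\Theta=\Xi(0)^{-1}\Xi\,e^{-\beta\qj}$. As $e^{\beta\qj}\qi e^{-\beta\qj}=\qi\cos2\beta-\qk\sin2\beta$, we find
\[
\Theta^{-1}\Theta'=(\xi_1\cos4\pi nt+\xi_2\sin4\pi nt)(\qi\cos4\pi nt-\qk\sin4\pi nt)+O(\delta n^{-1/2}),
\]
uniformly on $[0,1]$ and on the box. Since $\Theta(0)=1$ and the right side is $O(\delta)$, integration gives
\[
\Theta(1)=1+\tfrac12(\xi_1\qi-\xi_2\qk)+O(\delta n^{-1/2}).
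\]
The unit quaternion $\Xi(0)^{-1}\Xi(1)=\Theta(1)e^{\beta(1)\qj}$ is conjugate to $M(\psi,z)$, is close to $1$, and depends continuously on $(\sigma,\xi_1,\xi_2)$. Its components along $\qi,\qj,\qk$ are
\[
\tfrac12\xi_1+O(\delta n^{-1/2}),\qquad\sigma+O(n^{-1}),\qquad-\tfrac12\xi_2+O(\delta n^{-1/2}).
\]
For large $n$, each of them has opposite signs on the corresponding pair of opposite faces of \eqref{box}. By the Poincar\'e--Miranda theorem they have a common zero. At that point $M(\psi,z)=1$.
\end{proof}

All the tori obtained so far share their Gauss map with a spherical torus, and so do those of \cite{GaMi}. We finish by showing that this is not a general rule. Define the \emph{amplitude} of a Gauss datum as
\[
\osc\omega=\osc\omega_1+\osc\omega_2,
\]
where $\osc=\max-\min$. It depends only on the Gauss map, because $\osc\omega_i$ is the largest absolute value of the total geodesic curvature of an arc of $\gamma_i$. Products have amplitude $0$. Spherical tori have amplitude less than $\pi$, by Remark \ref{sph}; this is the restriction found by Weiner \cite{Wei1}.

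\begin{teo}\label{large}
There exist Gauss data of arbitrarily large amplitude, each of which carries a family of flat tori in $\R^4$, with flat normal bundle and regular Gauss map, depending on two arbitrary functions of one variable. Each family contains real analytic tori.
\end{teo}

\begin{proof}
Put $u=x+y$, $v=x-y$ and $\theta=\omega/2$. A direct computation shows that $R=e^{\qi\theta}(V_1+\qi V_2)$ is a solution if and only if
\begin{equation}\label{V}
(V_1)_y=\theta_yV_2,\qquad(V_2)_x=-\theta_xV_1 .
\end{equation}
We first find positive periodic solutions of \eqref{V}, and then close up the surface.

Fix a large $\mu>0$, and put $K=8\mu$ and $\varepsilon=e^{-K}/16$. Let $\varphi_0$ be the $4$-periodic function equal to $\frac\mu2(|t|-1)$ on $[-2,2]$. Let $\varphi$ be a partial Fourier sum of $\varphi_0$ with $\|\varphi'-\varphi_0'\|_{L^1(-2,2)}\le\varepsilon$. Both functions are even and change sign under $t\mapsto t+2$. Take $\omega_1=2\varphi$ and $\omega_2=-2\varphi$. Then $\osc\omega\ge4(\mu-\varepsilon)$, and
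\[
\theta=\varphi(x+y)-\varphi(x-y)
\]
is invariant under the reflections in the four lines $x=\pm1$, $y=\pm1$.

Let $g,h$ be any smooth functions on $\R$ that are symmetric about $1$ and about $-1$, and lie strictly between $e^{K|t|}$ and $2e^{K|t|}$ on $[-1,1]$. Such functions form an open set among the symmetric ones, and by Fej\'er's theorem some of them are trigonometric polynomials. The Goursat problem for \eqref{V} with $V_1(x,0)=g(x)$ and $V_2(0,y)=h(y)$ is the linear Volterra system
\begin{equation}\label{volt}
V_1=g(x)+\int_0^y(\theta_yV_2)(x,s)\,ds,\qquad V_2=h(y)-\int_0^x(\theta_xV_1)(s,y)\,ds .
\end{equation}
Successive approximations give a unique smooth solution $V$ on $\R^2$. If $g,h$ are trigonometric polynomials, the approximations converge locally uniformly on $\C^2$, so $V$ is real analytic.

The pair $V(2-x,y)$ also solves \eqref{V}. It has the same $V_1$ as $V$ on $y=0$, and the same $V_2$ on $x=1$. By uniqueness for the Goursat problem on these two lines, it equals $V$. The same argument applies to the other three reflections. So $V$ is $4$-periodic in $x$ and in $y$, and it takes all its values on the square $[-1,1]^2$.

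On that square use the norm $\|V\|=\sup\max\{e^{-K|x|}|V_1|,\,e^{-K|y|}|V_2|\}$. Let $\theta^0$ be defined as $\theta$, with $\varphi_0$ in place of $\varphi$. On the square, $|\theta^0_y|$ equals $\mu$ for $|y|<|x|$ and $0$ for $|y|>|x|$. The reverse holds for $|\theta^0_x|$. Therefore
\[
\Big|\int_0^y(\theta_yV_2)(x,s)\,ds\Big|\le\|V\|\Big(\mu\int_0^{|x|}e^{Ks}ds+2\varepsilon e^K\Big)\le\tfrac14\|V\|\,e^{K|x|},
\]
and the second integral in \eqref{volt} is at most $\frac14\|V\|e^{K|y|}$ in absolute value. This gives $\|V\|\le2+\frac14\|V\|$, so $\|V\|\le8/3$. Then $V_1\ge\frac13e^{K|x|}$ and $V_2\ge\frac13e^{K|y|}$ on the square. We have obtained a solution $R$ that is $8$-periodic in $u$ and in $v$, with $V_1V_2>0$ everywhere.

Next, $A_0(8)=1$, but $A_\lambda(8)$ is not $1$ for all real $\lambda$. Otherwise $A_\lambda^{-1}$ would be an $8$-periodic eigenfunction of $L$ with eigenvalue $\lambda^2$ for every $\lambda$, whereas $L$ has compact resolvent. The function $\lambda\mapsto\langle A_\lambda(8),1\rangle$ is continuous, and it is even because $A_{-\lambda}=\qi A_\lambda\qi^{-1}$. So there are $\lambda>0$ and an integer $m\ge2$ for which it takes the value $\cos(2\pi/m)$. Then $A_\lambda(8)$ has order $m$. So does $B_\lambda(8)=\qi A_\lambda(8)^{-1}\qi^{-1}$, where we have used that $p$ and $q$ are the same function.

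Replace $\omega_1,\omega_2,R$ by their compositions with $(u,v)\mapsto(u/\lambda,v/\lambda)$. This preserves \eqref{eq}, the amplitude and the inequality $V_1V_2>0$. With $T=8\lambda$, the new $a_1(T)$ and $a_2(T)$ have order $m$. Hence $(\omega_1,\omega_2,mT\Z^2)$ is a Gauss datum, and it does not depend on $g,h$.

The kernel of $1-L$ on functions of $u$ is the direct sum of the eigenspaces $\{A_{\pm1}^{-1}b:b\in\H_\C\}$ of $D_1$. It contains no nonzero $T$-periodic function, because $A_{\pm1}(T)-1$ is an invertible quaternion. So $1-L$ is invertible on $T$-periodic functions. As in the proof of Theorem \ref{class}, $Z=(1-L)^{-1}R$ is then an $E$-valued solution, $T$-periodic in both variables. By Proposition \ref{repre} it defines a flat torus $f$ with the required properties. The map $(g,h)\mapsto f$ is linear and injective, and by \eqref{df} the torus is real analytic whenever $R$ is.
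\end{proof}

\begin{remark}
Three questions are left open. We do not know whether a torus of amplitude at least $\pi$ can be embedded. We have no criterion, in terms of $\gamma_1$ and $\gamma_2$ alone, for some series \eqref{series} to satisfy $V_1V_2\ne0$. And Theorem \ref{class} does not cover tori whose Gauss map has singular points.
\end{remark}

\end{document}
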